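# Exact Decision Function of the Support Vector Machine for Many-Body Localization in Disordered Quantum Ising Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A support vector machine (SVM) trained on eigenstate probability densities of a disordered quantum Ising chain has been reported to locate the many-body localization transition, using a quantity that resembles the inverse participation ratio (IPR). We solve this learning problem analytically. For the radial basis function kernel with parameter $\gamma$, we prove that the decision function equals $1-2\exp(-\gamma\,\mathrm{IPR})$ up to an explicit error, uniform over all states. The error is small when $1/\gamma$ lies well between the IPRs of the two training classes and the localized samples are numerous and overlap little. The predicted boundary is then a level line of the participation entropy, selected by $\gamma$. At small positive energy density we prove all the hypotheses for the interacting chain. There, two machines with the same training set and asymptotically perfect validation accuracy can disagree on an arbitrarily long interval of disorder strengths. In the same regime, polynomial kernels need exponentially many samples, and the quadratic machine gives the IPR an exponentially small weight. Finally, we change the input so that training deep in the two phases provably labels every thermal and nonthermal point correctly, using $(\ln L)^2$ spin snapshots per eigenstate of a chain of length $L$.

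## I. Introduction

In many-body localization (MBL), disorder prevents an interacting system from reaching equilibrium, and its eigenstates violate the eigenstate thermalization hypothesis (ETH) [1]. The disordered quantum Ising chain is a standard setting for numerical work on this phenomenon [2]. For related chains, localization has been derived under an assumption on level statistics [3]. A recurring question is how much of the transition can be read from the spread of an eigenstate over spin configurations, as measured by the inverse participation ratio (IPR). Exact diagonalization indicates that localized eigenstates are multifractal, with an IPR exponent that varies continuously with disorder [4,5].

Zhang, Wang and Wang [6] approached this question with the support vector machine (SVM), following its use as an interpretable phase classifier in Ref. [7]. They trained on probability densities from four corners of the phase diagram, for $L\le14$, and drew a boundary with the radial basis function (RBF) kernel. They regarded the decision function of that kernel as inaccessible, but found that the coefficients of a quadratic machine resemble those of the IPR. Théveniaut and Alet [8] studied neural networks for the Heisenberg chain up to $L=24$. They observed that the predicted critical point depends on training choices, even at perfect test accuracy, and suggested multifractality as a cause. The IPR has also been built into a kernel by hand [9]. These findings are numerical. Analytical results exist for ideal predictors of unlimited capacity [10] and for classifying ground-state phases [11], but they do not determine what a kernel machine extracts from eigenstate densities.

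In this work, we determine it. First, we obtain the RBF decision function in closed form and show that its boundary is set by a hyperparameter. Next, we show that the IPR interpretation of the quadratic machine breaks down in long chains. We then prove the hypotheses of these results for the interacting chain at low energy density. Finally, we give an input for which the SVM converges to the true boundary of the thermal phase.

Our analysis builds on a known geometric idea: when high-dimensional samples are nearly orthogonal, their norms govern kernel matrices and SVMs [12,13]. A related concentration affects quantum kernels [14]. Here the small overlaps follow from completeness of the eigenbasis, and the main error bound holds at finite size for every test state.

## II. Model and Method

### A. Disordered Ising chain in a transverse field

We use the Hamiltonian of Refs. [2,6],

$$H=D+h\sum_{i=1}^L\sigma_i^x,\qquad D=-\sum_{i=1}^{L-1}J_i\tau_i+J_2\sum_{i=1}^{L-2}\sigma_i^z\sigma_{i+2}^z, \tag{1}$$

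where $\tau_i=\sigma^z_i\sigma^z_{i+1}$. The $J_i$ are independent and uniform in $[J-\delta J,J+\delta J]$. We allow any $J,J_2\ge0$ and $h>0$, including the values $J_2=0.3J$ and $h=0.6J$ of Ref. [6].

The energy density is $\epsilon=2(E-E_{\min})/W$, with $W=E_{\max}-E_{\min}$. We define the local energy scale

$$g=4(J+\delta J+J_2)+2h .$$

Then $2hL\le W\le gL$. The lower bound follows from the two states polarized along $\pm x$, and the upper bound from $W\le2\|H\|$.

### B. Eigenstate data

A sample at the point $(\delta J,\epsilon)$ is generated by drawing the couplings and then choosing an eigenstate $\psi$ uniformly from an energy window. The window has half-width $4g\sqrt L$ and is centered at the energy $E$ corresponding to $\epsilon$. Its width in $\epsilon$ is $O(L^{-1/2})$. Different samples are independent.

The input is the vector $x(s)=|\langle s|\psi\rangle|^2$, indexed by the $\sigma^z$ configurations $s$. Its IPR and participation entropy are

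$$I(x)=\sum_s x(s)^2=|x|^2,\qquad S_P=-\ln I .$$

For an ensemble of samples, let

$$\nu=\max_s\mathbb E\,x(s).$$

For any fixed probability vector $x'$ we then have

$$\mathbb E\,(x\cdot x')\le\nu . \tag{2}$$

**Lemma 1.** At every disorder strength, $\nu\le4\cdot2^{-(1-\theta)L}$. Here $\theta$ is the supremum over realizations of $E/E_{\min}$ (when $E\le0$) or $E/E_{\max}$ (when $E>0$). Moreover $1-\theta\ge\frac12\min(\epsilon,2-\epsilon)$.

*Proof.* If the window contains $N_w$ eigenstates, completeness bounds the window average of $x(s)$ by $1/N_w$. It suffices to bound $N_w$ for one realization with $E=\theta E_{\min}\le0$. For $E>0$, replace $H$ by $-H$.

Cutting the chain at one place removes terms of norm at most $g/2$. Let $e(k)$ be the ground energy of the first $k$ sites, with $e(0)=0$, and extend it by $e(k+L)=e(k)+E_{\min}$. Successive values differ by at most $g$.

Put $m=\lceil\theta L\rceil$. The average of $e(j+m)-e(j)$ over $0\le j<L$ is $mE_{\min}/L\le E$. Hence there are $j$ and $m'\le m$ with

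$$|e(j+m')-e(j)-E|\le g .$$

Cut the chain at the ends of the cyclic arc $j+1,\dots,j+m'$. Put the one or two pieces inside the arc in their ground states. Their total energy is within $g/2$ of $e(j+m')-e(j)$, and so within $3g/2$ of $E$.

The Hamiltonian of the remaining pieces has mean square eigenvalue at most $g^2L/4$. At least three quarters of its eigenvalues therefore have modulus at most $g\sqrt L$. Restoring the cuts, we obtain a subspace of dimension at least $\frac34 2^{L-m}$ on which

$$\|(H-E)v\|\le g\left(\sqrt L+\tfrac52\right)\|v\|\le4g\sqrt L\,\|v\| .$$

The min-max principle for $(H-E)^2$ gives $N_w\ge\frac34 2^{L-m}\ge\frac14 2^{(1-\theta)L}$. Finally, $1-\theta=\epsilon W/(2|E_{\min}|)\ge\epsilon/2$, because $H$ is traceless. ∎

### C. Support vector machine

The training set has $n$ localized samples, labeled $y_i=+1$, and $n$ thermal samples, labeled $y_i=-1$. Each class may combine several points of the phase diagram. We write

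- $I_+$ for the smallest IPR in the localized class;
- $I_-$ for the largest IPR in the thermal class;
- $\nu_+$ for the largest $\nu$ among the localized ensembles.

For a kernel $K(x,x')=\Phi(x)\cdot\Phi(x')$, the SVM [15] assigns the label $\operatorname{sign}f(x)$. The decision function $f(x)=w\cdot\Phi(x)+b$ minimizes

$$\tfrac12|w|^2+C\sum_i\xi_i,\qquad \xi_i=\max\{0,\,1-y_if(x_i)\}. \tag{3}$$

The case $C=\infty$ is the hard-margin machine. At the optimum, $w=\sum_i\alpha_iy_i\Phi(x_i)$ with $0\le\alpha_i\le C$ and $\sum_i\alpha_iy_i=0$, and

$$\alpha_i>0\ \Rightarrow\ y_if(x_i)\le1,\qquad \alpha_i<C\ \Rightarrow\ y_if(x_i)\ge1 . \tag{4}$$

The RBF kernel is $K=e^{-\gamma|x-x'|^2}$. Its feature vectors have unit length. We decompose them along the unit vector $e_0=\Phi(0)$:

$$\Phi(x)=\phi(x)\,e_0+\Phi_\perp(x),\qquad \phi(x)=e^{-\gamma I(x)},\qquad |\Phi_\perp|^2=1-\phi^2 . \tag{5}$$

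Rescaling the inputs is equivalent to changing $\gamma$. Our $\gamma$ always refers to unscaled probabilities.

## III. Phase Classification and Decision Function

### A. Classification and phase boundary

Let $\Omega=n^{-2}\sum_{i\ne j}x_i\cdot x_j$, where the sum runs over the localized class. By Eq. (2), $\mathbb E\,\Omega\le\nu_+$. Define

$$\eta^2=2\gamma I_-+2e^{-\gamma I_+}+\frac1n+\frac{2\Omega}{I_+}. \tag{6}$$

This number can be evaluated on any training set before training.

**Theorem 1.** If $Cn\ge4$ and $\eta\le1/10$, every minimizer of Eq. (3) with the RBF kernel satisfies

$$\left|f(x)-\left(1-2e^{-\gamma I(x)}\right)\right|\le22\eta\qquad\text{for all }x. \tag{7}$$

*Proof.* We first locate the two classes in feature space. Thermal samples have $\phi\ge1-\eta^2/2$ and $|\Phi_\perp|\le\eta$. Localized samples have $\phi\le\eta^2/2$.

For two localized samples, either $x_i\cdot x_j>I_+/2$ or $|x_i-x_j|^2\ge I_+$. In both cases

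$$K(x_i,x_j)\le e^{-\gamma I_+}+2x_i\cdot x_j/I_+ .$$

Summing over pairs shows that the mean feature vector of the localized class has length at most $\eta$.

Now try $w=-A_0e_0$ and $b=1+A_0\eta^2/2$, with $A_0=2/(1-\eta^2)$. This makes every $\xi_i$ vanish, so the minimum of Eq. (3) is at most $A_0^2/2$.

Write the minimizer as $w=-Ae_0+w_\perp$, so that $|A|\le A_0$, and set

$$\rho^2=|w+2e_0|^2=(A-2)^2+|w_\perp|^2,\qquad t=A_0\eta^2/2+\eta\rho .$$

The mean of $f$ over the localized class is within $t$ of $b$. Its mean over the thermal class is within $t$ of $b-A$. If $u_\pm$ are the class means of $\xi_i$, it follows that

$$1-u_+-t\ \le\ b\ \le\ A-1+u_-+t . \tag{8}$$

Thus $u=u_++u_-\ge2-A-2t$. The penalty in Eq. (3) is at least $4u\ge2u+2(2-A-2t)$. Comparison with the trial solution gives

$$\tfrac12\rho^2+2u\le\tfrac12A_0^2-2+4t\le9\eta^2+4\eta\rho ,$$

where we used $\eta\le1/10$.

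This inequality implies $\rho\le10\eta$ and $u\le\frac{17}2\eta^2$. Hence $u+t\le20\eta^2\le2\eta$, and Eq. (8) yields $|b-1|\le12\eta$. Since $|\Phi(x)|=1$, the left side of Eq. (7) is at most $|b-1|+\rho\le22\eta$. ∎

As $\eta\to0$, the decision boundary approaches

$$I=\frac{\ln2}{\gamma}. \tag{9}$$

The training data have dropped out of this formula.

To pass to long chains, we say that the training ensembles are *separated* if there are constants $a_+<\min(a_-,a_\nu)$ such that

$$S_P\le a_+L\ \ \text{(localized)},\qquad S_P\ge a_-L\ \ \text{(thermal)},\qquad \nu_+\le e^{-a_\nu L}. \tag{10}$$

The first two bounds are required with probability tending to one as $L\to\infty$. Lemma 1 always supplies some $a_\nu>0$ for $0<\epsilon<2$, and this value does not decrease to zero at strong disorder.

**Corollary 1.** Suppose the ensembles are separated. Fix $n\ge500$ and $C\ge4/n$, and take $\gamma=e^{aL}$ with any $a\in(a_+,a_-)$. With probability tending to one, the machine labels every state with $S_P\le aL-6$ as localized and every state with $S_P\ge aL+6$ as thermal. Its validation accuracy on the training ensembles tends to 100%.

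*Proof.* By Eq. (10) and Markov's inequality for $\Omega$, we have $\eta^2\to1/n$ in probability. Hence $22\eta<0.99$ with probability tending to one. For the states in question, $|1-2e^{-\gamma I}|>0.99$ with the stated sign. ∎

If $S_P/L$ converges in probability to a function $s(\delta J,\epsilon)$, the predicted boundary is therefore the level line $s=a$. Any point with $a_+<s<a_-$ can be given either label, and the limiting validation accuracy is the same for both choices.

In the middle of the spectrum, separation is an assumption. It is the behavior found numerically for the Heisenberg chain, where $S_P/L$ is self-averaging and decays inversely with disorder in the localized regime [5]. We prove it at low energy density in Sec. III C.

For unscaled inputs, the value $\gamma=2^{-L-6}$ quoted in Ref. [6] is below the range of Theorem 1. Our conclusions concern the method, and we do not claim to reproduce the particular finite-size curve of that work.

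### B. Decision function for general data and for polynomial kernels

The appearance of the IPR in the RBF machine does not depend on separation, or even on correct labels.

**Theorem 2.** Fix any training set, and let $x$ be drawn from an ensemble with parameter $\nu$. With $A=-w\cdot e_0$, the RBF machine obeys

$$\mathbb E\left[f(x)-b+Ae^{-\gamma I(x)}\right]^2\le2\gamma\nu|w|^2\le8Cn\gamma\nu . \tag{11}$$

*Proof.* The bracket is $R(x)=w\cdot\Phi_\perp(x)$. The kernel of $\Phi_\perp$ is

$$K_\perp(x,x')=K(x,x')\left(1-e^{-2\gamma x\cdot x'}\right),$$

so $0\le K_\perp\le2\gamma\,x\cdot x'$. Let $x'$ be an independent copy of $x$. Using $R(x)R(x')\le\frac12[R(x)^2+R(x')^2]$ and Eq. (2), we find

$$|\mathbb E(R\,\Phi_\perp)|^2=\mathbb E[R(x)R(x')K_\perp(x,x')]\le2\gamma\nu\,\mathbb ER^2 .$$

Since $\mathbb ER^2=w\cdot\mathbb E(R\,\Phi_\perp)$, the first inequality follows from the Cauchy–Schwarz inequality. Comparing Eq. (3) with its value at $w=0$, $b=0$ gives $|w|^2\le4Cn$. ∎

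By Lemma 1, $\nu$ is exponentially small at every disorder strength and every $0<\epsilon<2$. As long as $Cn\gamma\ll1/\nu$, any order-one variation of $f$ among typical new eigenstates comes from their IPR.

Polynomial kernels behave differently, because their feature vectors have no component $\phi(x)e_0$ that measures the IPR. Consider $K=(c_0+\gamma x\cdot x')^d$ with $c_0\ge0$ and integer $d\ge1$, and put $k(t)=(c_0+\gamma t)^d-c_0^d$.

**Theorem 3.** Fix $I_0>0$, and let the test state $x$ be independent of the training set. Outside an event of probability at most $16n^3\nu_+/I_0$, the following holds. If $I_+\ge I_0\ge8nI_-$ and at least one thermal training sample has $\xi_i=0$, then $f(x)\le-1/3$. The condition on $\xi_i$ is automatic if $Ck(I_0)\ge3$.

*Proof.* At most $2n^2$ overlaps pair a localized training sample with another training sample or with $x$. By Eq. (2) and Markov's inequality, all of them are at most $I_0/(8n)$ outside an event of the stated probability. Overlaps within the thermal class, including the diagonal ones, obey the same bound because $I_-\le I_0/(8n)$. Since $k$ is increasing and convex with $k(0)=0$, its value at each of these overlaps lies in $[0,k(I_0)/(8n)]$.

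The constraint $\sum_i\alpha_iy_i=0$ gives

$$f(x)=b+\sum_i\alpha_iy_i\,k(x\cdot x_i).$$

Let $\Sigma$ be the sum of the $\alpha_i$ in either class. It is positive by Eq. (4). Put $\zeta=\Sigma k(I_0)/(8n)$.

Applying Eq. (4) to a thermal support vector gives $b\ge-1-\zeta$. For a localized support vector it gives

$$\alpha_ik(I_0)\le1-b+\zeta\le2+2\zeta .$$

Summing over the localized class yields $8\zeta\le2+2\zeta$, so $\zeta\le1/3$. A thermal sample with $\xi_i=0$ forces $b\le-1+\zeta$. Therefore $f(x)\le b+\zeta\le-1/3$.

If $Ck(I_0)\ge3$, every localized $\alpha_i$ is below $C$. Some thermal $\alpha_i$ is then also below $C$, and that sample has $\xi_i=0$. ∎

When Eq. (10) holds throughout the training set, such a machine thus calls even deeply localized test states thermal, unless $n$ is exponentially large. This does not conflict with Ref. [6], whose 18000 samples outnumber the $2^L$ configurations.

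More samples do not turn the quadratic machine into an IPR threshold. For $K=(\gamma x\cdot x')^2$, the decision function is $f(x)=x\cdot Bx+b$ with a symmetric matrix $B$, and $|w|$ is proportional to the Frobenius norm $\|B\|_F$. An IPR threshold has $B=\bar w\,\mathbb 1$. To fit separated training data with unit margin, it needs $\bar wI_+\ge2$.

We compare it with the smoothed IPR

$$Q_r(x)=x\cdot T_rx,\qquad (T_r)_{ss'}=r^{\,d_H(s,s')},\qquad 0<r\le1,$$

where $d_H$ is the Hamming distance.

**Theorem 4.** Suppose that $(1+r)^LI_-\le I_+/2$, and that every localized training state obeys

$$Q_r(x)\ge e^{\kappa rL}I(x) \tag{12}$$

for some $\kappa\ge r$. Then, for any $n$, $C$ and $\gamma$, the quadratic machine satisfies

$$\Big(2^{-L}\sum_sB_{ss}^2\Big)^{1/2}I_+\le4e^{-\kappa rL/2}. \tag{13}$$

*Proof.* The matrix $T_r$ is the $L$-fold tensor power of $\begin{pmatrix}1&r\\r&1\end{pmatrix}$. Its operator norm is $(1+r)^L$, and $\|T_r\|_F^2=2^L(1+r^2)^L$.

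The choice $B=4e^{-\kappa rL}T_r/I_+$ and $b=-3$ gives $f\ge1$ on the localized class and $f\le-1$ on the thermal class. The minimizer cannot have a larger norm, so

$$2^{-L/2}\|B\|_F\,I_+\le4e^{-\kappa rL+r^2L/2}\le4e^{-\kappa rL/2}.$$

The diagonal part of $B$ has no larger norm than $B$. ∎

The diagonal coefficients, on which the IPR interpretation in Ref. [6] rests, are therefore exponentially too small in the mean square to form an IPR threshold.

Condition (12) says that the weight of the state is correlated between nearby configurations. For a product state with spin-up probabilities $p_i$,

$$\frac{Q_r}{I}=\prod_i\left[1+\frac{2rp_i(1-p_i)}{p_i^2+(1-p_i)^2}\right],$$

so the condition holds whenever a finite fraction of the $p_i$ stay away from 0 and 1. We next prove it for interacting eigenstates.

### C. Inverse participation ratio in the interacting chain

Define two decreasing functions of the disorder strength,

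$$\kappa(\delta J)=\left(\frac h{4g}\right)^2,\qquad \lambda(\delta J)=2\sqrt{\frac{h+2J_2}{\delta J}} .$$

**Lemma 2.** Consider the eigenstates of Eq. (1) with energy density at most $(h/g)^2$.

1. All of them satisfy $S_P\ge\kappa L$, and Eq. (12) for every $0<r\le1$.
2. Except with probability exponentially small in $L$, all of them satisfy $S_P\le\lambda L$.
3. For large enough $\delta J$ and $L$, any rule for sampling one of them from each realization gives $\nu\le e^{-L/6}$.

The entropy bound in the first statement is a form of energy concentration in product states, in the spirit of Ref. [16]. We need a version weighted by Hamming distance.

*Proof.* We begin by showing that every eigenstate of energy $E$ obeys

$$x(s)\le\exp\!\left[-2\beta\big(D(s)-E\big)+\frac{2L\beta^2h^2e^{2\beta g}}r\right](T_rx)(s) \tag{14}$$

for all $\beta\ge0$ and $0<r\le1$.

One spin flip changes $D$ by at most $\Delta=g-2h$, so $D(s')\ge D(s)-\Delta\,d_H(s,s')$. Insert this bound in the Trotter formula and take absolute values entrywise. With $\ell=d_H(s,s')$, the result is

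$$|\langle s|e^{-\beta H}|s'\rangle|\le e^{-\beta D(s)}p^{L-\ell}q^\ell ,$$

where $(p,q)$ is the first row of $e^{\beta M}$ and $M=\begin{pmatrix}0&h\\h&\Delta\end{pmatrix}$. Applying the Cauchy–Schwarz inequality to $\psi=e^{\beta E}e^{-\beta H}\psi$ gives

$$x(s)\le e^{-2\beta(D(s)-E)}\left(p^2+q^2/r\right)^L(T_rx)(s).$$

The Dyson series in $h$ shows that $p\ge1$ and

$$p^2+q^2-1=(e^{2\beta M})_{11}-1\le e^{2\beta\Delta}(\cosh2\beta h-1)\le2\beta^2h^2e^{2\beta g}.$$

Since $p^2+q^2/r\le1+(p^2+q^2-1)/r$, Eq. (14) follows.

Next, take a configuration minimizing $D$ and tilt each spin toward $-x$ by an angle $\vartheta$. This product state has energy $D_{\min}\cos^2\vartheta-hL\sin\vartheta$, and $|D_{\min}|\le gL/4$. The choice $\sin\vartheta=2h/g$ gives $E_{\min}\le D_{\min}-h^2L/g$. As $W\le gL$, the eigenstates under consideration have

$$E\le D_{\min}-\frac{h^2L}{2g}. \tag{15}$$

With $\beta=r/(8g)$ we have $e^{2\beta g}\le2$, and Eqs. (14) and (15) give

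$$x(s)\le e^{-\kappa rL}(T_rx)(s).$$

Multiplying by $x(s)$ and summing proves Eq. (12). At $r=1$ we have $Q_1=1$, so $S_P\ge\kappa L$. This is the first statement.

For the second, put $U(s)=\sum_i(|J_i|-J_i\tau_i)$. Comparing $s$ with a configuration that has $U=0$, and using $E\le D_{\min}$, we get

$$D(s)-E\ge U(s)-2J_2L . \tag{16}$$

Also $\langle D\rangle_\psi\le E+hL$. Thus $\langle U\rangle_\psi\le vL$ with $v=h+2J_2$. The entropy $S_P$ is at most the Shannon entropy of $x$. The Gibbs variational principle therefore gives, for any $\beta>0$,

$$S_P\le\beta vL+\ln\sum_se^{-\beta U(s)}\le\beta vL+\ln2+\sum_ie^{-2\beta|J_i|}.$$

The terms of the last sum are independent, lie in $[0,1]$, and have mean at most $1/(2\beta\,\delta J)$. For $\beta=(v\,\delta J)^{-1/2}$, the right side has mean at most $\frac34\lambda L+\ln2$. Hoeffding's inequality proves the second statement.

For the third, use Eqs. (14) and (16) with $r=1$ and $\beta=1/g$:

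$$\mathbb E\,x(s)\le e^{(4J_2/g+2e^2h^2/g^2)L}\prod_{i=1}^{L-1}\mathbb E\,e^{-2(|J_i|-J_i\tau_i)/g}.$$

As $\delta J\to\infty$, the rate in the prefactor tends to zero. For either sign of $\tau_i$, each factor of the product tends to

$$\tfrac12+\tfrac12\int_0^1e^{-t}\,dt=1-\frac1{2e}<e^{-1/5}.$$

Hence $\nu\le e^{-L/6}$ for large $\delta J$ and $L$. ∎

We can now show, with no assumption about localization or thermalization, that the training data do not determine the boundary.

**Theorem 5.** Fix $J$, $J_2$, $h$ and a weak-disorder training value $\delta J_-$. There is a $\delta J_0$ such that, for every $\delta J_1>\delta J_0$, one can choose $\delta J_+>\delta J_1$, $\epsilon_0>0$ and exponents $a,a'$ with the following property.

Train two RBF machines, with $\gamma=e^{aL}$ and $\gamma=e^{a'L}$, on the same data from $\delta J_-$ and $\delta J_+$ at any fixed energy densities in $(0,\epsilon_0)$. Take fixed $n\ge500$ and $C\ge4/n$. As $L\to\infty$, both validation accuracies tend to 100%. Yet at each point of $[\delta J_0,\delta J_1]\times(0,\epsilon_0)$, with probability tending to one, the first machine answers "thermal" and the second answers "localized."

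*Proof.* Choose $\delta J_0>\delta J_-$ with $\lambda(\delta J_0)<\kappa(\delta J_-)$. Choose $\delta J_+>\delta J_1$ so large that $\lambda(\delta J_+)<\kappa(\delta J_1)$ and the third statement of Lemma 2 applies. Set $\epsilon_0=[h/g(\delta J_+)]^2$.

For large $L$, Lemma 2 covers all the windows involved. Since $\kappa\le1/64$, Eq. (10) holds with $a_+=\lambda(\delta J_+)$, $a_-=\kappa(\delta J_-)$ and $a_\nu=1/6$. Pick

$$\lambda(\delta J_+)<a<\kappa(\delta J_1),\qquad\lambda(\delta J_0)<a'<\kappa(\delta J_-).$$

Both exponents lie in $(a_+,a_-)$. With probability tending to one, a test state satisfies $\kappa(\delta J_1)\le S_P/L\le\lambda(\delta J_0)$. Corollary 1 now gives all the claims. ∎

For these ensembles, Lemma 2 also supplies the IPR and overlap conditions of Theorem 3 for $n\le e^{cL}$ with some $c>0$. It supplies those of Theorem 4 as well, for any $0<r<\min\{\kappa(\delta J_+),a_--a_+\}$. The constants are far from optimal: the proof needs very strong disorder and a small $\epsilon_0$.

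The upper bound on $S_P$ in Lemma 2 used only the mean energy of the state. It applies equally to the diagonal of a Gibbs state with that energy. A participation entropy below a fixed threshold is therefore not, by itself, evidence of localization.

### D. An input that locates the transition

Equation (9) says that the machine puts its threshold at squared input length of order $1/\gamma$. This threshold is arbitrary when the length varies through both phases. It becomes meaningful if the input tends to zero throughout the thermal phase, and only there.

Following the diagnostic of Pal and Huse [17], we compare two eigenstates $\psi,\psi'$, drawn independently from the same window of the same realization. The input is the $(L-1)$-component vector

$$z_i=\frac{\langle\tau_i\rangle_\psi-\langle\tau_i\rangle_{\psi'}}{\sqrt{2L}} . \tag{17}$$

It is a linear function of the two probability densities.

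Call a point $(\delta J,\epsilon)$ *thermal* if $|z|^2\ln L\to0$ in probability, and *nonthermal* if $|z|^2\ln L\to\infty$ in probability. These are weak versions of the usual criteria. For our window, ETH for the bond operators predicts $|z|^2=O(1/L)$, while MBL predicts $|z|^2$ of order one.

**Theorem 6.** Take a fixed number of correctly labeled samples, with at least one from a thermal point and one from a nonthermal point. Enter each as both $z$ and $-z$, and train the hard-margin RBF machine with $\gamma=\ln L$. At every thermal or nonthermal point, the probability of a correct label tends to one. This remains true if all expectation values are estimated from $\lceil(\ln L)^2\rceil$ snapshots of each eigenstate in the $\sigma^z$ basis.

*Proof.* All $o(1)$ terms below are meant in probability. Let $\mu_+$ and $\mu_-$ be the closest points of the convex hulls of the two classes in feature space. The hard-margin hyperplane is the perpendicular bisector of the segment between them [18]. Hence $f(z)$ has the sign of

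$$F(z)=|\mu_-|^2-|\mu_+|^2+2\Phi(z)\cdot(\mu_+-\mu_-).$$

By Eq. (5), every point of the thermal hull is $e_0+o(1)$, and every point of the nonthermal hull has overlap $o(1)$ with $e_0$. Thus $\mu_+$ minimizes the squared length on its hull, up to $o(1)$.

That hull contains $\frac12[\Phi(z_*)+\Phi(-z_*)]$ for a nonthermal training sample $z_*$. The squared length of this vector is $\frac12(1+e^{-4\gamma|z_*|^2})$. So $|\mu_+|^2\le\frac12+o(1)$.

At a thermal test point, $\Phi(z)=e_0+o(1)$, and therefore $F\le-1+o(1)$. At a nonthermal test point, $\Phi(z)\cdot\mu_-=o(1)$. Also $\Phi(z)\cdot\mu_+\ge0$, because the kernel is positive. Therefore $F\ge\frac12-o(1)$.

Finally, one snapshot measures all the $\tau_i$ at once. The estimate $\hat z$ from $m$ snapshots per eigenstate satisfies $\mathbb E|\hat z-z|^2\le1/m$. For $m\ge(\ln L)^2$, it obeys the same defining limits as $z$, and the argument is unchanged. ∎

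The guarantee holds at each such point, however close to the transition, although the required $L$ may grow as the transition is approached.

## IV. Summary and Conclusions

We derived the decision function of the RBF machine on many-body eigenstate densities. The resemblance to the IPR observed in Ref. [6] becomes the formula $f=1-2e^{-\gamma I}$, with an error that can be bounded from the training set. The formula shows that the predicted boundary is a line of constant participation entropy chosen by $\gamma$. Polynomial machines need exponentially many samples, and the quadratic one does not converge to an IPR threshold. With differences of bond expectation values as input, the same training strategy provably recovers the boundary of the thermal phase.

Lemmas 1 and 2 and Theorems 2 and 5 hold for the interacting chain without unproved physical assumptions. Theorems 1, 3 and 4 have explicit conditions on the training data, which we proved only at low energy density. Proving them in the middle of the spectrum remains open. Theorem 6 identifies the thermal and nonthermal regions when they exist, but does not establish their existence.

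## Appendix: Decision function of artificial neural networks

Reference [6] found that a neural network agrees with the SVM. The rotation invariance of gradient training [19] gives a counterpart of Theorem 2.

Let the label be any function of $Vx$ and of further parameters, where $V$ is an $m\times2^L$ matrix. Initialize $V$ with independent $\mathcal N(0,v^2)$ entries, independently of everything else. Train by ordinary or stochastic gradient descent on a loss that depends on $V$ only through the vectors $Vx_i$.

Let $P$ project onto the span of the $2n$ training inputs. Training leaves $V(1-P)$ unchanged, and given the data this matrix is independent of all trained quantities. Condition on the data and on those quantities, and let $\Lambda=\|VP\|/v$ after training.

Denote by $p(x)$ the probability, over $V(1-P)$, of the label "localized." Denote by $G(I)$ the probability of that label when $Vx$ is replaced by a $\mathcal N(0,v^2I\,\mathbb 1_m)$ vector. Then, for any test ensemble and any $I_0>0$,

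$$\mathbb E\Big[\,|p(x)-G(I(x))|\;\mathbf 1_{I(x)\ge I_0}\Big]\le2\sqrt{\frac{(\Lambda^2+m)\,n\nu}{I_0}} . \tag{A1}$$

To prove this, put $t=|Px|^2/I(x)$. The vector $Vx$ is Gaussian with mean $VPx$ and covariance $v^2I(1-t)\mathbb 1_m$. For $t\le1/2$, its relative entropy with respect to the replacement is

$$\frac{|VPx|^2}{2v^2I}+\frac m2\big[-t-\ln(1-t)\big]\le\frac{(\Lambda^2+m)\,t}2 .$$

Pinsker's inequality gives $|p-G|\le\sqrt{2(\Lambda^2+m)t}$. This bound holds trivially for $t>1/2$.

The symmetric matrix $\mathbb E\,xx^T$ has nonnegative entries and row sums $\mathbb E\,x(s)\le\nu$, so its operator norm is at most $\nu$. Hence $\mathbb E|Px|^2\le2n\nu$, and Jensen's inequality gives Eq. (A1).

Thus, on eigenstates with $I\gg(\Lambda^2+m)n\nu$, the label probabilities of such a network depend on the state only through its IPR, whatever the depth and activation functions.

## References

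[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); R. Nandkishore and D. A. Huse, Annu. Rev. Condens. Matter Phys. **6**, 15 (2015).

[2] J. A. Kjäll, J. H. Bardarson, and F. Pollmann, Phys. Rev. Lett. **113**, 107204 (2014).

[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[4] A. De Luca and A. Scardicchio, EPL **101**, 37003 (2013); D. J. Luitz, N. Laflorencie, and F. Alet, Phys. Rev. B **91**, 081103 (2015).

[5] N. Macé, F. Alet, and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).

[6] W. Zhang, L. Wang, and Z. Wang, Phys. Rev. B **99**, 054208 (2019), arXiv:1807.02954.

[7] P. Ponte and R. G. Melko, Phys. Rev. B **96**, 205146 (2017).

[8] H. Théveniaut and F. Alet, Phys. Rev. B **100**, 224202 (2019).

[9] C. Lindner, V. Mohr, and A. Pérez-Salinas, arXiv:2611.25048.

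[10] J. Arnold and F. Schäfer, Phys. Rev. X **12**, 031044 (2022).

[11] H.-Y. Huang, R. Kueng, G. Torlai, V. V. Albert, and J. Preskill, Science **377**, eabk3333 (2022).

[12] P. Hall, J. S. Marron, and A. Neeman, J. R. Stat. Soc. B **67**, 427 (2005); N. El Karoui, Ann. Stat. **38**, 1 (2010).

[13] Y. Nakayama, K. Yata, and M. Aoshima, arXiv:1702.08019; Ann. Inst. Stat. Math. **72**, 1257 (2020).

[14] S. Thanasilp, S. Wang, M. Cerezo, and Z. Holmes, Nat. Commun. **15**, 5200 (2024).

[15] C. Cortes and V. Vapnik, Mach. Learn. **20**, 273 (1995).

[16] A. Anshu, New J. Phys. **18**, 083011 (2016).

[17] A. Pal and D. A. Huse, Phys. Rev. B **82**, 174411 (2010).

[18] K. P. Bennett and E. J. Bredensteiner, *Duality and Geometry in SVM Classifiers*, Proc. ICML (2000).

[19] A. Y. Ng, *Feature Selection, L1 vs. L2 Regularization, and Rotational Invariance*, Proc. ICML (2004).
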